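\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{tm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\overline{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Cuspidal curves and degenerate contributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf Introduction}

\subsection{}
Fix a smooth complex projective 3-fold $X$ and a smooth connected curve
$C\subset X$ of genus $g$, class $\beta$, and normal bundle $N$. By adjunction
and Riemann-Roch,
\begin{equation}\label{deg}
\deg N=2g-2-K_X\cdot\beta, \qquad \chi(N)=-K_X\cdot\beta .
\end{equation}
Attaching contracted curves of total genus $h$ to $C$ produces stable maps of
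genus $g+h$ and class $\beta$. The curve $C$ is therefore seen by the
Gromov-Witten invariants of every genus $g+h$. Pandharipande [P] proved that
these degenerate contributions are the coefficients of a power of
$$S(t)=\frac{\sin(t/2)}{t/2}.$$
We give a proof based on one localization computation, at the cuspidal curve
$y^2=x^{2g+1}$. The sine is recognized by its triple angle formula.

\subsection{Case $-K_X\cdot\beta=0$}
Suppose $C$ is rigid, that is, $H^0(C,N)=0$. The space $\M_{g+h}(C,1)$ of
degree 1 stable maps to $C$ is then open and closed in $\M_{g+h}(X,\beta)$, as we
recall in Proposition 1. The contribution $C_g(h,1)$ is the degree of the part
of $[\M_{g+h}(X,\beta)]^{vir}$ which it carries. The following is the main result
of [P], where it is Theorem 2. It agrees with the M-theory formula of [GV].

\begin{tm}
For a rigid curve of any genus $g\geq0$,
$$\sum_{h\geq0}C_g(h,1)\,t^{2h}=S(t)^{2g-2}.$$
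\end{tm}

\subsection{Case $-K_X\cdot\beta>0$}
Suppose now $H^1(C,N)=0$, so $C$ moves in a smooth family of the expected
dimension. Choose cycles $\Gamma_1,\ldots,\Gamma_m$ in $X$ and distinct points
$\xi_i\in C\cap\Gamma_i$. Assume $(C,\xi_1,\ldots,\xi_m)$ is an isolated,
transverse, positively oriented point of
$\bigcap_i\text{ev}_i^{-1}(\Gamma_i)$ in $\M_{g,m}(X,\beta)$. Let
$C_g(h,X,\beta)$ be the part of the corresponding genus $g+h$ invariant carried
by the maps onto $C$ which send the markings to the points $\xi_i$. The same
computation yields Theorem 3 of [P], a formula conjectured by Jinzenji and Xiong.

\begin{tm}
Under these hypotheses,
$$\sum_{h\geq0}C_g(h,X,\beta)\,t^{2h}=S(t)^{2g-2-K_X\cdot\beta}.$$
\end{tm}

\subsection{Earlier proofs}
The proofs known to us have two separate parts. The first is a reduction to
$g=0$. In [P], the components of $\M_{g+h}(C,1)$ are parametrized using
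configuration spaces, the integrand is shown to vanish on their boundaries, and
the obstruction bundles are found on their interiors. Bryan and Pandharipande
[BP] later derived this reduction from J.~Li's degeneration formula for relative
stable maps.

For the second part, the case $g=0$, both papers quote Faber and Pandharipande
[FP]. There, localization on $\proj^1$ reduces the problem to one series of
Hodge integrals, which is evaluated by a degeneracy locus calculation on the
moduli space of curves. The series can also be obtained from Hurwitz numbers
[ELSV]. The more recent wall-crossing formula of Nesterov [N] takes the integrals
of [P] and [FP] as input.

Here a single identity, Proposition 2, replaces both parts. Its cases $g=0$ and
$g$ arbitrary show that all the contributions are powers of one series $f(t)$.
Its case $g=1$ gives
\begin{equation}\label{triple}
f(3t)=f(t)-\frac{t^2}{3}f(t)^3,
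\end{equation}
which forces $f=S$. Every fixed map in the computation has just one
noncontracted component. No stratification of $\M_{g+h}(C,1)$, relative theory,
degeneracy locus, or Hurwitz number is needed, and no Hodge integral evaluation
is quoted.

Several ingredients are borrowed. Proposition 1 is the standard passage from
contributions to integrals, also made in [P]; we include a proof. The use of
localization to obtain relations among Hodge integrals is due to [FP], and the
first step of Section 1.4 is a variant of their Proposition 3. Torus actions on
genus 0 maps to monomial curves were used by Fantechi, G\"ottsche, and van
Straten [FGS]. Virtual classes of maps to surfaces are cut down to linear
subsystems in [KT]. What we believe to be new is the use of the cuspidal curves
to control the dependence on $g$ and to derive (\ref{triple}).

\subsection{Conventions}
Chow groups have $\Q$-coefficients. On any space of stable maps, $\pi$ and $\mu$
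denote the universal curve and the universal map. For a $K$-theory class $V$ on
the target, let
$$I(V)=-R\pi_*\mu^*V .$$
We use the virtual class and its compatibility with restriction to a fiber in a
smooth family of targets [B], [BF], together with three general results.
\begin{enumerate}
\item[(i)] On a Deligne-Mumford stack embedded in a smooth one, the virtual class
of a perfect obstruction theory with a global resolution depends only on the
$K$-theory class $T^{vir}$ of the virtual tangent bundle [S, Introduction and
Section 4]. Spaces of stable maps admit such embeddings and resolutions [GP].
\item[(ii)] If $\com^*$ acts on a smooth projective target, the equivariant
virtual class of a space of stable maps is the sum, over the fixed loci $\Phi$,
of the push-forwards of $[\Phi]^{vir}/e(N_\Phi^{vir})$ [GP]. The formula may be
restricted to any invariant open set.
\item[(iii)] The Hodge bundle $\E$ of a family of nodal curves satisfies
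Mumford's relation $c(\E)c(\E^*)=1$ [Mu].
\end{enumerate}

\section{\bf Theorem 1}

\subsection{Unobstructed curves}
Let $\mu:F\to C$ be a stable map of degree 1 and genus $g+h$. One component of
$F$ maps isomorphically to $C$ and the others are contracted, so
$\mu_*\oh_F=\oh_C$. For every bundle $V$ on $C$, it follows that
\begin{equation}\label{coh}
H^0(F,\mu^*V)=H^0(C,V),\qquad H^1(C,V)\subset H^1(F,\mu^*V).
\end{equation}
By base change, $\pi_*\mu^*V$ is a trivial bundle on $\M_{g+h}(C,1)$, and
$R^1\pi_*\mu^*V$ is a bundle containing the trivial subbundle $H^1(C,V)$. The
quotient has rank $h\rk V$ by Riemann-Roch. Hence
\begin{equation}\label{van}
c_m(I(V))=0\quad\text{for } m>h\rk V .
\end{equation}

In the next Proposition, $X$ may be a smooth quasi-projective variety of any
dimension. Assume $H^1(C,N)=0$. Let $U$ be a connected neighborhood of $[C]$ in
the Hilbert scheme consisting of smooth curves with the same vanishing. Then $U$
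is smooth, with tangent space $H^0(C,N)$ at $[C]$. Let $\mathcal C\to U$ be the
universal curve, and let $M_U\to U$ be the space of degree 1, genus $g+h$ stable
maps to its fibers.

\begin{pr}
The stack $M_U$ is open in $\M_{g+h}(X,\beta)$. The Gysin restriction of
$[\M_{g+h}(X,\beta)]^{vir}$ to the fiber of $M_U$ over $[C]$ is
$$c_{h\rk N}(I(N))\cap[\M_{g+h}(C,1)]^{vir}.$$
\end{pr}

\begin{proof}
Let $A\to A/J$ be a small extension of Artinian local $\com$-algebras. Let
$\mu_A$ be a deformation over $A$ of a map $F\to C\subset X$, and suppose its
reduction modulo $J$ factors through a curve $u\in U(A/J)$. The lifts of $u$ to
$U(A)$ form a torsor under $H^0(C,N)\otimes J$. Pulling back the equations of a
lift by $\mu_A$ gives an element of $H^0(F,\mu^*N)\otimes J$, which vanishes
exactly when $\mu_A$ factors through that lift. Changing the lift translates this
element by the corresponding section, so by (\ref{coh}) exactly one lift works.
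The same holds at every point of $U$. Thus $M_U\to\M_{g+h}(X,\beta)$ is \'etale.
It is injective on points and preserves automorphism groups, so it is an open
immersion.

Let $\mathcal N$ be the universal normal bundle on $\mathcal C$. By (\ref{coh}),
$\pi_*\mu^*\mathcal N=T_U$, and $R=R^1\pi_*\mu^*\mathcal N$ is a bundle of rank
$h\rk N$. Viewing $M_U$ as a space of maps to the fibers of $\mathcal C$, or to
$X$, gives two obstruction theories. Their virtual tangent classes are
$$T_{\mathfrak M}+T_U+R\pi_*\mu^*T_{\mathcal C/U}
\qquad\text{and}\qquad T_{\mathfrak M}+R\pi_*\mu^*T_X,$$
where $\mathfrak M$ is the stack of prestable curves. The second class is the
first minus $R$. Adding $R$ as a direct summand to the obstructions of the first
theory multiplies its virtual class by $e(R)$. By (i), the product is the virtual
class of the second theory. On the fiber over $[C]$, we have $c(R)=c(I(N))$.
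\end{proof}

\subsection{The series $Z_g(n)$}
The virtual dimension of $\M_{g+h}(C,1)$ is $2h$. For a bundle $V$ on $C$ of rank
2 and degree $n$, define
$$Z_g(n)=\sum_{h\geq0}t^{2h}\int_{[\M_{g+h}(C,1)]^{vir}}c_{2h}(I(V)).$$
In $K$-theory $V=\oh_C+\det V$, and all pairs $(C,\det V)$ of given genus and
degree are deformation equivalent. The series therefore depends only on $g$ and
$n$. Taking $\det V=\oh_C(n\xi)$ for a point $\xi\in C$, we find
$$c(I(V))=c(\E^*)^2\,c(I(\oh_\xi))^n .$$
So each coefficient of $Z_g(n)$ is a polynomial in $n$.

Let $n=0$. By (\ref{van}), $c_m(\E)=0$ for $m>h$. The integrand is then
$c_h(\E)^2$, which up to sign is the degree $2h$ part of $c(\E)c(\E^*)$. It
vanishes for $h>0$ by (iii). Since $\M_g(C,1)$ is a reduced point,
\begin{equation}\label{norm}
Z_g(0)=1 .
\end{equation}

\subsection{Cuspidal curves}
On $\M_{i,1}$, let $\mathbb L$ be the cotangent line at the marking, and write
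$$\psi=c_1(\mathbb L),\qquad \Lambda(a)=\sum_{m=0}^i c_m(\E^*)\,a^{i-m}.$$
Define a series, symmetric in $a,b,c$, by
$$P(a,b,c)=1+\sum_{i\geq1}t^{2i}\int_{\M_{i,1}}
\frac{\Lambda(a)\Lambda(b)\Lambda(c)}{1-\psi}\ \in\ \Q[a,b,c][[t^2]].$$
Let $a_g=4^g\cdot1\cdot3\cdots(2g+1)$, so $a_0=1$ and $a_1=12$. We write $O(z^m)$
for terms of degree at most $m$ in $z$.

\begin{pr}
For every $g\geq0$ and every even integer $n$,
$$a_g\,P(2,2g+1,z)\,P(2,1,n-z)=t^{2g}Z_g(n+4g+4)\,z^g+O(z^{g-1}).$$
\end{pr}

\begin{proof}
We compute an integral at two members of a linear system. The right side comes
from a smooth member, and the left side from a cuspidal one.

\vspace{6pt}
\noindent{\em The linear system.}
Let $Y$ be the total space of $\oh(g+1)$ over $\proj^1$, with base coordinate $x$
and fiber coordinate $y$. The complete curves
$$C_b:\ y^2=p(x)y+q(x),\qquad \deg p\leq g+1,\quad\deg q\leq2g+2,$$
are parametrized by a vector space $B$ of dimension $3g+5$, with $b=(p,q)$. Let
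$M_k$ be the space of genus $k$ stable maps to $Y$ of degree 2 over $\proj^1$. It
is open in the space of maps to the Hirzebruch surface $\overline Y\supset Y$,
and has virtual dimension $k+2g+5$.

The equation of the image cycle defines a morphism $\rho:M_k\to B$. Indeed, the
derived push-forward to $\proj^1\times M_k$ of the structure sheaf of the
universal curve is a perfect complex. Multiplication by $y$ is an endomorphism of
it twisted by $\oh(g+1)$, and we set
$$p=\tr(y),\qquad q=\tfrac12\big(\tr(y^2)-p^2\big).$$
Evaluating at a general $x$ shows that $C_{(p,q)}$ is the image cycle. If a
one-parameter family in $M_k$ has a limit $b$ in $B$, its stable limit in
$\overline Y$ has image in $C_b\subset Y$. Hence $\rho$ is proper.

Let $L$ be the pull-back of $\oh(n/2)$ to $Y$. For $k\geq g$, define $d_k\in\Q$ by
$$\rho_*\big(c_{k-g}(I(L))\cap[M_k]^{vir}\big)=d_k\,[B],$$
and let $d_k=0$ for $k<g$. For every $b\in B$, the number $d_k$ is the integral of
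$c_{k-g}(I(L))$ over the Gysin restriction $b^![M_k]^{vir}$, a class of
dimension $k-g$ on the proper stack $\rho^{-1}(b)$.

\vspace{6pt}
\noindent{\em A smooth member.}
A general $C_b$ is smooth and connected of genus $g$. Its normal bundle $N_b$ is
the pull-back of $\oh(2g+2)$, so it has degree $4g+4$, with $H^1(N_b)=0$ and
$H^0(N_b)=B$. Near $b$, the space $B$ is thus the Hilbert scheme of $Y$.
Proposition 1 gives
$$d_{g+h}=\int_{[\M_{g+h}(C_b,1)]^{vir}}c_h(I(N_b))\,c_h(I(L)).$$
By (\ref{van}), the integrand is $c_{2h}(I(N_b\oplus L))$. As $L$ has degree $n$
on $C_b$,
\begin{equation}\label{smooth}
\sum_k d_k\,t^{2k}=t^{2g}Z_g(n+4g+4).
\end{equation}

\vspace{6pt}
\noindent{\em The fixed loci.}
Let $\com^*$ act on $Y$ by $s\cdot(x,y)=(s^2x,s^{2g+1}y)$. There are two fixed
points. The origin has tangent weights $(2,2g+1)$, and the origin of the chart
$(1/x,\,y/x^{g+1})$ has tangent weights $(-2,-1)$. Lift the action to $L$ with
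weights $0$ and $-n$ at these points. The coefficients of $p$ and $q$ have weights
\begin{equation}\label{wB}
2g+1,\,2g-1,\ldots,1,\,-1\qquad\text{and}\qquad 4g+2,\,4g,\ldots,2,\,0,\,-2 .
\end{equation}
The coordinate of weight 0 is the coefficient $r$ of $x^{2g+1}$ in $q$. We work
over the invariant open set $r\neq0$ of $B$. Its fixed points are the integral
curves $y^2=rx^{2g+1}$, with normalizations
$$\nu:\proj^1\to Y,\qquad \nu(\zeta)=(r\zeta^2,\,r^{g+1}\zeta^{2g+1}).$$
The coordinate $\zeta$ has weight 1.

The map $\nu$ is injective. A stable map with the same image cycle therefore
consists of $\nu$ and of contracted connected curves, each meeting $\proj^1$ in a
single point. It is fixed exactly when these tails are attached at $0$ or
$\infty$. The fixed loci over $r\neq0$ are thus
\begin{equation}\label{fix}
\com^*\times\M_{i,1}\times\M_{j,1},\qquad i+j=k,
\end{equation}
where the first coordinate is $r$, and $\M_{0,1}$ is a point which stands for the
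absence of a tail.

The bundle $\nu^*T_Y$ is an extension of $\oh(4)$ by $\oh(2g+2)$. It has no
$H^1$, and its sections have weights $2,1,0,-1,-2$ and $2g+1,2g,\ldots,0,-1$.
After removing the weights $1,0,-1$ of $H^0(T_{\proj^1})$, the deformations of
$\nu$ have weights
\begin{equation}\label{wD}
2,\,-2\qquad\text{and}\qquad 2g+1,\,2g,\ldots,1,\,0,\,-1 .
\end{equation}
Attach a tail of genus $i>0$ at a point of $\proj^1$ with tangent line $\Theta$.
By the normalization sequence, this adds $\E^*\otimes L$ to $I(L)$, and adds
\begin{equation}\label{tail}
T_{\M_{i,1}}+\Theta+\Theta\otimes\mathbb L^*-\E^*\otimes T_Y
\end{equation}
to $T^{vir}$. The two middle terms move and smooth the node. The obstruction
space is a quotient of $H^1(\mu^*T_Y)$, the sum of the terms $\E^*\otimes T_Y$,
and so has no weight 0. The loci (\ref{fix}) therefore carry their smooth
structures and their ordinary fundamental classes.

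\vspace{6pt}
\noindent{\em The cuspidal member.}
Let $b_0\in B$ be the curve $y^2=x^{2g+1}$. For an equivariant $K$-theory class
$K$, let
$$e_z(K)=\sum_{m\geq0}c_m(K)\,z^{\rk K-m},$$
which is multiplicative in $K$. Set the equivariant parameter equal to 1 in
$$J_k=\int_{b_0^![M_k]^{vir}}e_z(I(L)).$$
The rank of $I(L)$ is $k-1-n$. Since $\rho^{-1}(b_0)$ is proper, the terms with
$m<k-g$ vanish, and the term with $m=k-g$ is the non-equivariant integral. So
\begin{equation}\label{lead}
J_k=d_k\,z^{g-1-n}+O(z^{g-2-n}).
\end{equation}

Now apply $b_0^!$ to the localization formula (ii). On a locus (\ref{fix}), it
sets $r=1$ and, by the excess intersection formula, multiplies by the nonzero
weights in (\ref{wB}). The product of these weights, divided by the product of
the nonzero weights in (\ref{wD}), is
$$\frac{1\cdot3\cdots(2g+1)\cdot2^{2g+2}\,(2g+1)!}{4\,(2g+1)!}=a_g .$$
By (\ref{tail}), the tails at $0$ and $\infty$ contribute the factors
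$$\int_{\M_{i,1}}\frac{\Lambda(2)\Lambda(2g+1)\Lambda(z)}{1\cdot(1-\psi)},
\qquad
\int_{\M_{j,1}}\frac{\Lambda(-2)\Lambda(-1)\Lambda(z-n)}{(-1)\cdot(-1-\psi)}.$$
As $\dim\M_{j,1}=3j-2$, the integral of
$\Lambda(a)\Lambda(b)\Lambda(c)/(w(w-\psi))$ is homogeneous of degree 0 in
$(a,b,c,w)$. We may thus reverse the signs of all four weights in the second
factor. Summing over $i$ and $j$ gives
$$\sum_kJ_k\,t^{2k}=a_g\;e_z\big(-H^\bullet(\proj^1,\nu^*L)\big)\,
P(2,2g+1,z)\,P(2,1,n-z).$$
The factor $e_z(-H^\bullet(\proj^1,\nu^*L))$ has the form
$z^{-1-n}(1+O(z^{-1}))$. Divide by it, and compare with (\ref{lead}) and
(\ref{smooth}).
\end{proof}

\subsection{The triple angle formula}
What remains is algebra.

\begin{pr}
For every $g\geq0$ and every integer $n$, $Z_g(n)=S(t)^n$.
\end{pr}

\begin{proof}
First take $g=0$ in Proposition 2. The left side has no negative powers of $z$,
so the remainder vanishes. With $\ell(z)=\log P(2,1,z)\in\Q[z][[t^2]]$, we obtain
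$$\ell(z)+\ell(n-z)=\log Z_0(n+4)$$
for all even $n$. Differentiating at $z=0$ gives $\ell'(n)=\ell'(0)$. The
coefficients of $\ell'$ are polynomials, so $\ell'$ is independent of $z$. Taking
$n=-4$ and $z=-2$ gives $\ell(-2)=0$ by (\ref{norm}). Hence
\begin{equation}\label{exp}
P(2,1,z)=f^{z+2},\qquad\text{where } f(t)=P(2,1,-1).
\end{equation}

Next let $g$ be arbitrary. After substituting (\ref{exp}), Proposition 2 reads
\begin{equation}\label{key}
a_g\,P(2,2g+1,z)\,f^{-z}=t^{2g}f^{-n-2}Z_g(n+4g+4)\,z^g+O(z^{g-1}).
\end{equation}
The left side does not involve $n$. So $f^{-n}Z_g(n)$ is the same for all even
$n$, and equals 1 by (\ref{norm}). Since its coefficients are polynomials in $n$,
$$Z_g(n)=f^n\qquad\text{for all } g \text{ and } n.$$

Finally take $g=1$. Equation (\ref{key}) becomes
\begin{equation}\label{cubic}
12\,P(2,3,z)\,f^{-z}=t^2f^6\,z+G(t)
\end{equation}
for a series $G$ independent of $z$. The left side is known at two values of $z$.
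By symmetry and (\ref{exp}),
$$P(2,3,1)=P(2,1,3)=f^5 .$$
By (iii), $\Lambda(3)\Lambda(-3)=(-9)^i=3^{2i}\Lambda(1)\Lambda(-1)$ on
$\M_{i,1}$. The series $P(2,3,-3)$ is therefore obtained from $P(2,1,-1)$ by
replacing $t$ with $3t$:
$$P(2,3,-3)=f(3t).$$
Subtracting (\ref{cubic}) at $z=-3$ from (\ref{cubic}) at $z=1$ yields
$$12f(t)^4-12f(3t)f(t)^3=4t^2f(t)^6,$$
which is equation (\ref{triple}).

Write $f=\sum f_ht^{2h}$. For $h>0$, equation (\ref{triple}) expresses
$(9^h-1)f_h$ in terms of $f_0,\ldots,f_{h-1}$, so it has only one solution with
$f_0=1$. The identity $\sin3\theta=3\sin\theta-4\sin^3\theta$ at $\theta=t/2$
says that $S$ is a solution. Hence $f=S$.
\end{proof}

If $C$ is rigid and $K_X\cdot\beta=0$, then (\ref{deg}) gives $H^1(C,N)=0$ and
$\deg N=2g-2$. Proposition 1 applies with $U$ a reduced point, and
$$\sum_{h\geq0}C_g(h,1)\,t^{2h}=Z_g(2g-2)=S(t)^{2g-2}.$$
This proves Theorem 1. \qed

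\section{\bf Theorem 2}
Take $U$, $\mathcal C$, and $M_U$ as in Section 1.1, and let $M_{U,m}$ be the
preimage of $M_U$ in $\M_{g+h,m}(X,\beta)$. Both stacks are given the virtual
classes of maps to $X$. The virtual dimension of $M_U$ is
$-K_X\cdot\beta=\dim U$, so its virtual class pushes forward to $\delta_h[U]$ for
some $\delta_h\in\Q$. By Proposition 1,
$$\sum_{h\geq0}\delta_h\,t^{2h}=Z_g(\deg N).$$

The evaluation maps factor through a proper morphism $M_{U,m}\to\mathcal C^m_U$
to the $m$-fold fiber product of $\mathcal C$ over $U$. The virtual class of
$M_{U,m}$ is the flat pull-back of that of $M_U$ [B]. Moreover, the fiber of
$M_{U,m}\to M_U$ over a degree 1 map $F\to\mathcal C_u$ has degree 1 over
$\mathcal C_u^m$. Hence $[M_{U,m}]^{vir}$ pushes forward to
$\delta_h[\mathcal C^m_U]$.

Near $(C,\xi_1,\ldots,\xi_m)$, the variety $\mathcal C^m_U$ coincides with
$\M_{g,m}(X,\beta)$, and the incidence conditions cut out this point with
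multiplicity 1. By the projection formula, $C_g(h,X,\beta)=\delta_h$. Theorem 2
now follows from Proposition 3 and (\ref{deg}). \qed

\end{document}
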